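\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The adjacent vertex distinguishing total colouring conjecture for large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper total colouring of a graph is adjacent vertex distinguishing if the two ends of each edge see different sets of colours. Zhang, Chen, Li, Yao, Lu and Wang conjectured that every graph of maximum degree $\Delta$ has such a colouring with $\Delta+3$ colours. It is shown here that, for large $\Delta$, any graph with a proper total colouring in $k\geq\Delta+2$ colours has an adjacent vertex distinguishing one in $k+1$ colours. Together with recent bounds of Chen, Folz and Shan on the total chromatic number, this proves the conjecture for all sufficiently large $\Delta$. A second argument, combined with the same work, shows that $\Delta+7$ colours suffice for every graph.
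\end{abstract}

\section{Preliminaries}

\subsection{Definitions}

All graphs are finite and simple. A \emph{proper total $k$-colouring} of $G=(V,E)$ is a map $\varphi:V\cup E\to[k]$ under which adjacent or incident elements have different colours. The least $k$ for which one exists is the \emph{total chromatic number} $\chi''(G)$, and $\chi''(G)\geq\Delta(G)+1$. The \emph{colour set} of a vertex $v$ consists of $\varphi(v)$ and the colours of the edges at $v$. The colouring is \emph{adjacent vertex distinguishing} if adjacent vertices always have different colour sets, and $\chi_{at}(G)$ is the least number of colours in such a colouring.

It is convenient to work with complements. The \emph{missing set} $M(v)$ consists of the colours in $[k]$ outside the colour set of $v$, so that $|M(v)|=k-1-\deg(v)$. An edge $uv$ is a \emph{conflict} if $M(u)=M(v)$, and $s(v)$ denotes the number of conflicts at $v$. Adjacent vertices $u$ and $v$ are \emph{near} if $|M(u)\setminus M(v)|=|M(v)\setminus M(u)|=1$.

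Write $M+x$ for $M\cup\{x\}$ and $M-x$ for $M\setminus\{x\}$. If $a\in M(u)\cap M(v)$, then to \emph{switch $uv$ to $a$} is to recolour the edge $uv$ with $a$. The colouring stays proper, $M(u)$ becomes $M(u)-a+\varphi(uv)$, the set $M(v)$ changes likewise, and no other missing set changes.

\subsection{Vertex distinguishing edge colourings}

The corresponding parameter for proper edge colourings, $\chi'_a(G)$, was introduced by Zhang, Liu and Wang \cite{ZLW}. They conjectured that $\chi'_a(G)\leq\Delta(G)+2$ for connected graphs on at least six vertices. For graphs of large maximum degree with no isolated edge, Hatami \cite{Hat} proved the bound $\Delta(G)+300$, and Joret and Lochet \cite{JL} lowered it to $\Delta(G)+19$. The older problem of distinguishing all pairs of vertices was studied by Balister, Kostochka, Li and Schelp \cite{BKLS}, among others. Its central conjecture, due to Burris and Schelp, was recently proved by Gao, He and Shan \cite{GHS}.

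\subsection{Total colourings}

The parameter $\chi_{at}$ is due to Zhang, Chen, Li, Yao, Lu and Wang \cite{ZC}, who proposed the following bound.

\begin{conjecture}\label{C:avd}
Every graph $G$ satisfies $\chi_{at}(G)\leq\Delta(G)+3$.
\end{conjecture}

For odd $n\geq3$, $\chi''(K_n)=n$ and $\chi_{at}(K_n)=n+2$ \cite{ZC}, so the bound cannot be lowered. The conjecture is known for $\Delta(G)\leq 4$ (see \cite{Hul,LLLM}) and for various special classes. For arbitrary graphs, Vu\v{c}kovi\'{c} \cite{Vuc} proved that $\chi_{at}(G)\leq\lceil(5\Delta(G)+8)/3\rceil$.

The closest earlier result is that of Coker and Johannson \cite{CJ}. They showed that $\chi_{at}(G)\leq\chi''(G)+C_0$ for an absolute constant $C_0$, and remarked that $84$ can be used when $\Delta(G)\geq\exp(10^{58})$. They combined this with the bound $\chi''(G)\leq\Delta(G)+10^{26}$ of Molloy and Reed \cite{MR} for large maximum degree. That bound has been superseded in a recent preprint.

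\begin{theorem}[Chen, Folz and Shan {\cite[Theorems 1.3 and 1.4]{CFS}}]\label{T:CFS}
Every graph $G$ satisfies $\chi''(G)\leq\Delta(G)+4$. If $\Delta(G)$ is sufficiently large, then $\chi''(G)\leq\Delta(G)+2$.
\end{theorem}

With the constant from \cite{CJ}, this gives $\chi_{at}(G)\leq\Delta(G)+86$ for large maximum degree.

\subsection{Results}

The main theorem determines the best constant in the theorem of Coker and Johannson for graphs of large maximum degree.

\begin{theorem}\label{T:large}
There exists $\Delta_0$ such that every graph $G$ with $\Delta(G)\geq\Delta_0$ satisfies
\[
\chi_{at}(G)\leq\max\{\chi''(G),\Delta(G)+2\}+1\leq\chi''(G)+2.
\]
\end{theorem}

Complete graphs of odd order give equality throughout. With no condition on the degree, a slightly weaker bound holds.

\begin{theorem}\label{T:all}
Every graph $G$ satisfies
\[
\chi_{at}(G)\leq\max\{\chi''(G),\Delta(G)+5\}+2\leq\chi''(G)+6.
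\]
\end{theorem}

The proofs of these two theorems do not use Theorem \ref{T:CFS}. Substituting it into them gives the following.

\begin{theorem}\label{T:conj}
Conjecture \ref{C:avd} holds for every graph of sufficiently large maximum degree. Moreover, every graph $G$ satisfies $\chi_{at}(G)\leq\Delta(G)+7$.
\end{theorem}

The conjecture is not settled here for the finitely many remaining values of $\Delta(G)$. In full, it would imply $\chi''(G)\leq\Delta(G)+3$ for all graphs, which appears still to be open.

As in \cite{Hat,CJ,JL}, the plan is to move a sparse set of edges to new colours, and vertices of low degree are handled by the argument of \cite{CJ}. The saving comes from first rearranging the \emph{old} colours, until the conflicts are so sparse that a single matching can remove them. Extremal choices of colouring and averaging over colourings are also used, in different forms, in \cite{BKLS,GHS}. The rotation in Lemma \ref{L:cycle} is a version of Vizing's fan argument. The idea of applying the Local Lemma to a uniformly random colouring is borrowed from Bernshteyn \cite{Ber}.

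Section \ref{S:tools} collects the tools. Sections \ref{S:low} and \ref{S:high} treat the vertices of low and of high degree, and Section \ref{S:proofs} deduces the theorems. From now on $\Delta$ is an integer with $\Delta\geq\Delta(G)$, and
\[
V_h=\{v\in V:2\deg(v)\geq\Delta+2\},\qquad V_\ell=V\setminus V_h.
\]
Logarithms are natural. The notation $\tO(x)$ stands for a quantity at most $x(\log\Delta)^C$, where $C$ is an absolute constant.

\section{Probabilistic and matching tools}\label{S:tools}

The following forms of the Bernstein and bounded differences inequalities can be found in \cite{McD}.

\begin{lemma}\label{L:conc}
Let $t>0$.
\begin{enumerate}[(a)]
\item If $X$ is a sum of independent variables with values in $[0,1]$ and $\expect X\leq\mu$, then $\prob(|X-\expect X|\geq t)\leq2e^{-t^2/(2\mu+t)}$.
\item If $X$ is a function of $n$ independent variables, and changing one of them changes $X$ by at most $c$, then $\prob(|X-\expect X|\geq t)\leq2e^{-2t^2/(nc^2)}$.
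\end{enumerate}
\end{lemma}

The Lov\'asz Local Lemma is needed in its conditional form, due to Erd\H{o}s and Spencer \cite{ES}.

\begin{theorem}\label{T:LLL}
Let $A_1,\dots,A_n$ be events and let $\Gamma(1),\dots,\Gamma(n)\subseteq[n]$ have size at most $d$. Suppose that $\prob(A_i\mid\bigcap_{j\in J}\overline{A_j})\leq p$ whenever $J$ is disjoint from $\Gamma(i)\cup\{i\}$ and the condition has positive probability. If $ep(d+1)\leq1$, then with positive probability no $A_i$ occurs.
\end{theorem}

Call an event \emph{almost certain} if it fails with probability $\Delta^{-\omega(1)}$ as $\Delta\to\infty$, uniformly in $G$. Suppose that each vertex is associated with $\Delta^{O(1)}$ almost certain events, each determined by independent choices made within bounded distance of that vertex. By Theorem \ref{T:LLL}, for large $\Delta$ all of these events can hold at once. Choosing vertices independently with probability $\rho$ and applying Lemma \ref{L:conc}(a) gives the following instance.

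\begin{lemma}\label{L:sample}
Let $\Delta$ be sufficiently large and $\Delta^{-1/2}\leq\rho\leq1$. For each vertex $v$, let at most $\Delta$ subsets of $N(v)$ be given. Then there is a set $Y\subseteq V$ such that each given set $A$ satisfies $\big||A\cap Y|-\rho|A|\big|\leq\sqrt{\rho\Delta}\log\Delta$.
\end{lemma}

By Hall's theorem, a family of sets has distinct representatives if, for some $m>0$, each set has at least $m$ elements and each element lies in at most $m$ of the sets. The last tool is a standard form of Tutte's theorem \cite{Tut}.

\begin{theorem}\label{T:tutte}
Let $R$ be a set of vertices in a graph $F$. If, for every vertex set $S$, at most $|S|$ odd components of $F-S$ are contained in $R$, then $F$ has a matching covering $R$.
\end{theorem}

It follows from the usual form by adding a clique of order $|V(F)|$ and joining it completely to $V(F)\setminus R$.

\section{Vertices of low degree}\label{S:low}

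The next statement is essentially \cite[Proposition 3.1]{CJ}. A proof is included because the threshold defining $V_\ell$ is slightly different.

\begin{proposition}\label{P:low}
Given a proper total $k$-colouring with $k\geq\Delta+2$, the vertices of $V_\ell$ can be recoloured so that the colouring is proper and no conflict has an end in $V_\ell$.
\end{proposition}

\begin{proof}
Treat the vertices $v\in V_\ell$ one at a time. The edges at $v$ rule out $\deg(v)$ colours for $v$, and each neighbour $u$ rules out at most one more. Indeed, if the colour of $u$ is on no edge at $v$, then avoiding that colour already distinguishes $v$ from $u$. Otherwise at most one of the remaining colours makes $uv$ a conflict. Since $2\deg(v)<k$, some colour leaves $v$ in no conflict. No other colour set changes, so no conflict is ever created.
\end{proof}

\section{Vertices of high degree}\label{S:high}

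Throughout this section the colours of the vertices are kept fixed. The aim is to prove two propositions.

\begin{proposition}\label{P:one}
Let $\Delta$ be sufficiently large and $k=\Delta+2$. If $G$ has a proper total $k$-colouring, then it has a proper total $(k+1)$-colouring with no conflict in $G[V_h]$.
\end{proposition}

\begin{proposition}\label{P:two}
Let $k\geq\Delta+5$. If $G$ has a proper total $k$-colouring, then it has a proper total $(k+2)$-colouring with no conflict in $G[V_h]$.
\end{proposition}

First it is shown that, among vertices missing at least four colours, the conflicts can be reduced to a matching. This is enough for Proposition \ref{P:two}. For Proposition \ref{P:one}, the conflicts among the other vertices are then thinned out, and finally the new colour is placed.

\subsection{Vertices missing at least four colours}

In the next lemma the edges of a matching $N$ are uncoloured. They contribute nothing to colour sets, but they may still be conflicts, and their ends may be near.

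\begin{lemma}\label{L:pairs}
Let $N$ be a matching in $G$, possibly empty, and let $\varphi$ be a proper total $k$-colouring of $G-N$. Let $U$ be a set of vertices, each missing at least four colours, and at least five if $N\neq\emptyset$. Let $\Omega$ be the set of proper total $k$-colourings of $G-N$ that agree with $\varphi$ except on edges of $G[U]$. Suppose that no member of $\Omega$ has a set of conflicts in $G[U]$ properly contained in that of $\varphi$. Then
\begin{enumerate}[(a)]
\item no end of a conflict in $G[U]$ is joined by an edge outside $N$ to a vertex of $U$ near it, and
\item the conflicts in $G[U]$ form a matching.
\end{enumerate}
\end{lemma}

\begin{proof}
Only vertices and edges of $G[U]$ are considered. Fix a conflict $e_0$ of $\varphi$. Call a conflict of $\psi\in\Omega$ \emph{fresh} if it is $e_0$ or is not a conflict of $\varphi$. By hypothesis, every $\psi\in\Omega$ has a fresh conflict.

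A pair $(\psi,z)$ is \emph{critical} if all fresh conflicts of $\psi$ contain $z$. A \emph{flag} is a triple $(\psi,z,w)$ in which $(\psi,z)$ is critical, $w$ is near $z$ under $\psi$, and $zw\notin N$. Since $(\varphi,z)$ is critical for both ends $z$ of $e_0$, part (a) follows if there are no flags. Suppose that there are some.

The \emph{line} of a flag $(\psi,z,w)$ is the set of members of $\Omega$ agreeing with $\psi$ except on $zw$. It has $t=|M(z)|$ members, and $z$ and $w$ are near in each. Let $\beta(\psi,z,w)$ count the members other than $\psi$ in which $z$ lies in a fresh conflict. The mean of $\beta$ over all flags is estimated in two ways.

First fix a critical pair $(\psi,z)$ belonging to $q\geq1$ flags. If switching $zw$ to $a$ produces a fresh conflict $zu$, say that $u$ \emph{blocks} $w$. In that case
\begin{equation}\label{E:block}
M(u)=M(z)-a+\psi(zw),\qquad a\in M(w),
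\end{equation}
with missing sets taken under $\psi$. Thus $u$ is near $z$, $u\neq w$, and $u$ determines $w$ and $a$. If $N=\emptyset$, the sum of $\beta$ over these $q$ flags is therefore at most $q$. In general it is at most $q+1$, and at most $1$ when $q=1$. Hence the mean of $\beta$ is at most $3/2$, and at most $1$ if $N=\emptyset$.

Next fix an edge $zw$ and a line on it. In every member of the line, each fresh conflict contains exactly one of $z$ and $w$. Let $n_1$, $n_2$ and $n_0$ count the members with fresh conflicts at $z$ only, at $w$ only, and at both. Then $n_0+n_1+n_2=t$. The line carries $n_1+n_2$ flags, and the mean of $\beta$ over them is
\[
\frac{n_1(n_1+n_0-1)+n_2(n_2+n_0-1)}{n_1+n_2}\ \geq\ \frac{t+n_0}{2}-1,
\]
with equality only if $n_1=n_2$. For $t\geq5$ this mean exceeds $3/2$. For $t=4$ it is at least $1$, with equality only if $n_1=n_2=2$ and $n_0=0$.

The two estimates are compatible only if $N=\emptyset$ and equality holds throughout. Then, for every critical pair $(\psi,z)$, blocking is a permutation of the vertices near $z$.

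Take a flag $(\psi,z,w)$ and put $x=\psi(zw)$. Let $u$ block $w$, let $w$ block $w_1$, and let $w_1$ block $w_2$. By \eqref{E:block}, $u$ is the only vertex near $z$ that misses $x$, and $M(u)=M(z)-a+x$ for some $a$. Obtain $\psi'$ by switching $zw$ to $a$. As $n_0=0$, the pair $(\psi',z)$ is critical. Under $\psi'$ the edge $zu$ is a conflict, so $u$ is not near $z$.

Under $\psi'$, the vertex $w$ is still near $z$, and the colour missing at $w$ but not at $z$ is still that of $zw_1$. So $w$ still blocks $w_1$. In particular $w_1$ is near $z$ under $\psi'$, whence $w_1\neq u$ and $x\notin M(w_1)$. It follows that $w_2\neq w$. It also follows that, under $\psi'$, the colour missing at $z$ but not at $w_1$ is $x$, and the colour missing at $w_1$ but not at $z$ is that of $zw_2$. So $w_1$ still blocks $w_2$, and \eqref{E:block} shows that $w_2$ misses $x$. Hence $w_2=u$. But $w_2$ is near $z$ under $\psi'$, a contradiction. This proves (a).

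For (b), suppose that $zu$ and $zu'$ are conflicts of $\varphi$, where $zu\notin N$. Switching $zu$ to a colour $a\in M(z)$ removes the conflict $zu'$. Any conflict it creates joins $z$ or $u$ to a vertex previously near it, and so belongs to $N$ by (a). This happens for at most two values of $a$. Any other value contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:two}]
Choose a proper total $k$-colouring with the fewest conflicts in $G[V_h]$. Every vertex misses at least four colours. By Lemma \ref{L:pairs}, these conflicts form a matching $D$, and no vertex is near an end of an edge of $D$.

Form a graph $F$ from $G-D$ by adding, for each $e\in D$, a new vertex joined to both ends of $e$. Let $R$ be the set of ends of edges of $D$, and let $S\subseteq V(F)$. Let each new vertex in $S$ pay $1/2$ to each neighbour, and each old vertex in $S$ pay $1/\Delta$ to each neighbour in $R$. No vertex pays more than $1$. In a component of $F-S$ contained in $R$, every vertex receives $1/2$ from its new neighbour. If the component is a single vertex $v$, it receives a further $(\deg(v)-1)/\Delta\geq1/2$. So each such odd component receives at least $1$, and by Theorem \ref{T:tutte} some matching of $F$ covers $R$.

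Consequently $G-D$ has a matching covering at least one end of each edge of $D$. Let $N$ be a minimal one. Then each edge of $N$ has a \emph{private} end, namely one that is the only covered end of some edge of $D$.

Uncolour $N$, and let $U$ be the set of covered vertices in $V_h$. Each of them now misses at least five colours. The ends of a conflict in $G[U]$ were previously near or in conflict, so neither is private. Recolour the coloured edges of $G[U]$ so that the set of conflicts in $G[U]$ becomes a minimal possible subset of the present one. By Lemma \ref{L:pairs} it is a matching, and it still avoids the private ends.

Thus each remaining conflict in $G[U]$ joins two different edges of $N$, and each edge of $N$ meets at most one such conflict. Colour $N$ with two new colours so that edges joined by a conflict get different colours. This distinguishes adjacent vertices of $U$. The vertices of $V_h\setminus U$ see no new colour and keep their original colour sets, and no edge of $D$ joins two of them.
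\end{proof}

The proof of Proposition \ref{P:one} needs one more property of an extremal colouring.

\begin{lemma}\label{L:cycle}
Let $U$ be the set of vertices missing at least four colours. Let $\varphi$ be a proper total $k$-colouring with the fewest conflicts in $G[U]$, and let $P$ be the set of ends of these conflicts. Then, for every $d\geq0$, each vertex $w$ has at most $d+1$ neighbours in $P$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $A$ be the set of these neighbours. Define a digraph on $A$ by putting $v\to v'$ when $\varphi(wv')\in M(v)$. If some $v$ has no out-neighbour, then $|A|\leq k-|M(v)|\leq d+1$, as required.

Otherwise, if $A\neq\emptyset$, take a shortest directed cycle. For each of its arcs $v\to v'$, give $wv$ the colour $\varphi(wv')$. The colouring stays proper. Only the vertices of the cycle change their missing sets, each by exchanging one colour. By Lemma \ref{L:pairs}(a), none of them is now in conflict with a vertex off the cycle.

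Suppose that two vertices $u$ and $v$ of the cycle are now in conflict. Both miss $\varphi(wu)$ and $\varphi(wv)$, so $u\to v\to u$. This must be the chosen cycle, but then $wu$ now has colour $\varphi(wv)$, a contradiction. Hence the number of conflicts in $G[U]$ has fallen, contrary to the choice of $\varphi$.
\end{proof}

\subsection{Vertices missing at most three colours}

For the rest of the section, $\Delta$ is sufficiently large, $k=\Delta+2$, and
\[
T=\Delta^{0.9},\qquad H=\Delta/T,\qquad \eps=(\log\Delta)^{-3}.
\]
The \emph{load} of a set $W\subseteq V_h$ at a vertex $w$ is $\sum_{v\in N(w)\cap W}1/\deg(v)$.

\begin{lemma}\label{L:prep}
If $G$ has a proper total $k$-colouring, then there are such a colouring and a set $W\subseteq V_h$ for which
\begin{enumerate}[(a)]
\item $s(v)\leq T$ for every $v\in V_h$,
\item $W$ contains an end of every conflict in $G[V_h]$, and
\item the load of $W$ at every vertex is at most $1-\eps$.
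\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\varphi$, $U$ and $P$ as in Lemma \ref{L:cycle}. By Lemma \ref{L:pairs}, the conflicts in $G[U]$ form a matching. Put $Q=V\setminus U$; its vertices have degree at least $\Delta-2$. Only edges of $G[Q]$ will be recoloured, so the missing sets in $U$ never change.

\medskip
\noindent\emph{Claim 1:} The edges of $G[Q]$ can be recoloured so that, for both $S=(\log\Delta)^2$ and $S=\Delta^{0.8}$, each vertex has at most $\Delta/\sqrt S$ neighbours $v\in Q$ with $s(v)\geq S$.

\medskip
\noindent\emph{Proof of Claim:} Choose uniformly at random among the proper total $k$-colourings that agree with $\varphi$ except on edges of $G[Q]$. Fix a vertex $y$ and condition on the colours of all edges with no end in $N(y)$. Let $m=\lceil\log\Delta\rceil$ and let $v_1,\dots,v_m$ be distinct vertices of $N(y)\cap Q$. For $0\leq j\leq m$, let $\mathcal E_j$ be the set of colourings, consistent with the conditioning, in which $s(v_i)\geq S-2j$ for all $i>j$.

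Fix $j\geq1$ and put $v=v_j$. Group together the colourings that agree except on edges at $v$, and choose a reference colouring $r$ in each group. Let $\psi\in\mathcal E_{j-1}$ and let $uv$ be a conflict of $\psi$. The set $M(u)+\psi(uv)$ is the same throughout the group of $\psi$, so it contains $r(uv)$. Hence either $r(uv)\in M(v)$ or $r(uv)=\psi(uv)$. The first alternative holds for at most three vertices $u$. So the second holds for at least $S-3m-3\geq S/2$ vertices $u\notin\{v_1,\dots,v_m\}$.

For each such $u$, switch $uv$ to the least colour of $M(v)$. Only $u$ and $v$ change their missing sets, so the result lies in $\mathcal E_j$. In it, $v$ misses $r(uv)$. Given the result, there are thus at most three possibilities for $u$, and each determines $\psi$. Therefore $|\mathcal E_{j-1}|\leq(6/S)|\mathcal E_j|$, and the conditional probability of $\mathcal E_0$ is at most $(6/S)^m$.

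By Markov's inequality applied to $m$-tuples, the conditional probability that the claim fails at $y$ for this $S$ is at most
\[
\binom{\Delta}{m}\binom{\lceil\Delta/\sqrt S\rceil}{m}^{-1}\Big(\frac6S\Big)^m\leq\Big(\frac{12}{\sqrt S}\Big)^m=\Delta^{-\omega(1)}.
\]
The corresponding events at vertices of distance at least five from $y$ are determined by the colours conditioned on. Theorem \ref{T:LLL} now proves the claim.

\medskip
From here on, $\varphi$ denotes the colouring given by Claim 1.

\medskip
\noindent\emph{Claim 2:} Some $W_0\subseteq V_h$ contains an end of every conflict in $G[V_h]$ and has load at most $1-2\eps$ at every vertex.

\medskip
\noindent\emph{Proof of Claim:} Let $S_0=(\log\Delta)^2$, $Q_0=\{v\in Q:s(v)<S_0\}$ and $B=Q_0\cup(P\cap V_h)$. Give the vertices of $B$ independent uniform numbers in $[0,1]$. Let $W_0$ consist of $Q\setminus Q_0$ and of every vertex of $B$ in conflict with a vertex of $B$ having a smaller number. Then $W_0$ meets every conflict in $G[V_h]$. A vertex of $P\cap V_h$ lies in $W_0$ with probability $1/2$, and a vertex of $Q_0$ with probability at most $1-1/(2S_0)$.

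Fix a vertex $w$. By Lemma \ref{L:cycle} and Claim 1, at most $4\Delta/5$ of its neighbours lie in $Q\setminus Q_0$, or lie in $P$ and have degree at most $3\Delta/4$. Each of these contributes at most $1/(\Delta-2)$ to the expected load. Every other neighbour contributes at most $(1-1/(2S_0))/(\Delta-2)$. The expected load is therefore at most
\[
\frac{\Delta}{\Delta-2}\Big(1-\frac1{10S_0}\Big)\leq1-3\eps.
\]
The load depends on $\tO(\Delta)$ of the random numbers, each of which can change it by $\tO(1/\Delta)$. By Lemma \ref{L:conc}(b) it is almost certainly at most $1-2\eps$, and the Local Lemma proves the claim.

\medskip
\noindent\emph{Claim 3:} The edges of $G[Q]$ can be recoloured again so that $s(v)\leq T$ for all $v\in Q$, and each vertex has at most $3\Delta^{0.85}$ neighbours whose missing sets change.

\medskip
\noindent\emph{Proof of Claim:} All the following definitions refer to $\varphi$. Let $S=\Delta^{0.8}$ and $A=\{v\in Q:s(v)\geq S\}$. Each vertex has at most $\Delta^{0.6}$ neighbours in $A$. A set $M'$ with $|M'|=|M(v)|$ is \emph{common} at $v\in Q$ if it is the missing set of at least $S$ neighbours of $v$. The pair $(v,M')$ is then called a \emph{task}. At most $3\Delta^{0.2}$ colours belong to sets common at $v$.

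An \emph{exit} of the task $(v,M')$ is a neighbour $z\notin A$ of $v$ such that $M(z)=M'$ and $\varphi(vz)$ belongs to no set common at $v$. Every task has at least $S/2$ exits. The exit $z$ is \emph{closed} if $M'-\min M'+\varphi(vz)$ is common at $z$, and \emph{open} otherwise. A task is \emph{deep} if it has at least $S/4$ closed exits, and \emph{shallow} otherwise. A vertex $z$ is an exit of at most one task at each of its neighbours. It is a closed exit of at most $3\Delta^{0.2}$ tasks altogether.

Apply Lemma \ref{L:sample} with $\rho=\Delta^{-0.4}$ and with $\rho=\Delta^{-0.15}$. This gives sets $Y_1$ and $Y_2$ meeting each neighbourhood in at most $2\Delta^{0.6}$ and $2\Delta^{0.85}$ vertices, respectively. Moreover, each deep task has at least $\Delta^{0.4}/5$ closed exits in $Y_1$, and each shallow task has at least $\Delta^{0.65}/5$ open exits in $Y_2$.

By Hall's theorem, the deep tasks can be assigned distinct closed exits in $Y_1$. Similarly, the shallow tasks at vertices of $A\cup Y_1$ can be assigned distinct open exits in $Y_2\setminus Y_1$, since a vertex is an exit of at most $3\Delta^{0.6}$ of these tasks.

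To \emph{perform} a task $(v,M')$ with assigned exit $z$, switch $vz$ to $\min M'$. If $z$ is closed, go on to perform the task formed by $z$ and its new missing set. Start this process from $(v,M(v))$ for each $v\in A$ in turn. The assigned exits are distinct and lie outside $A$, so by induction no vertex is reached twice. Hence each exit is untouched when it is reached, every switch is legitimate, and the process ends.

Afterwards, no vertex of $Q$ has a missing set that was common at it. Only vertices of $A\cup Y_1\cup Y_2$ have changed, and there are at most $3\Delta^{0.85}$ of these in any neighbourhood. Thus $s(v)\leq S+3\Delta^{0.85}\leq T$ for all $v\in Q$, proving the claim.

\medskip
Let $W$ consist of $W_0$ and the vertices whose missing sets changed in Claim 3. Then (a) and (b) hold, and the load has grown by at most $6\Delta^{-0.15}\leq\eps$.
\end{proof}

\subsection{Adding one colour}

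Giving a new colour $0$ to a matching that covers $W$ would separate the vertices left uncovered, but it could create conflicts between covered vertices. The matching is therefore chosen inside a sparse random subgraph in which this cannot happen. Some edges carry too great a risk, and for these a second edge is recoloured as well.

\begin{proof}[Proof of Proposition \ref{P:one}]
Take $\varphi$ and $W$ from Lemma \ref{L:prep}. All missing sets below refer to $\varphi$. A set of colours is \emph{heavy} at $w$ if it is the missing set of more than $T$ neighbours of $w$. A colour $y\notin M(w)$ is \emph{popular} at $w$ if $M(w)-a+y$ is heavy at $w$ for some $a\in M(w)$. At each vertex there are fewer than $H$ heavy sets and fewer than $H$ popular colours. If $w\in V_h$, then $M(w)$ is not heavy at $w$.

Let $f$ be an edge at $w\in V_h$ and put $L=M(w)+\varphi(f)$. A \emph{rival} of $(w,f)$ is a neighbour $z$ of $w$ with $\deg(z)=\deg(w)$ and $M(z)\subseteq L$. A rival $z$ is a \emph{candidate} if $M(z)\neq M(w)$ and there is a colour $a\in M(z)$ such that
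\[
L-a\text{ is not heavy at }w,\qquad M(z)-a+\varphi(wz)\text{ is not heavy at }z.
\]
Fix such a colour and call it $a(w,z)$. A candidate misses $\varphi(f)$. So it is not an end of $f$, and it is a candidate for only one edge at $w$. Trying $a=\varphi(f)$, and then counting the excluded values of $a$, gives the following.
\begin{itemize}
\item[($*$)] If a rival $z$ with $M(z)\neq M(w)$ is not a candidate, then $\varphi(wz)$ is popular at $z$ and $|M(w)|\leq2H$.
\end{itemize}
Say that $f$ is \emph{crowded at $w$} if $(w,f)$ has more than $T$ candidates. Fewer than $H$ edges are crowded at $w$. An edge is \emph{usable} unless it is a conflict in $G[V_h]$ or is crowded at both ends. At most $T+H$ edges at any vertex are not usable.

By Lemma \ref{L:sample} with $\rho=\eps/20$, there is a set $Z$ that meets each neighbourhood in at most $\eps\Delta/10$ vertices and contains at least $\eps T/40$ candidates of $(w,f)$ whenever $f$ is crowded at $w$. The set $W'=W\cup(Z\cap V_h)$ has load at most $1-4\eps/5$ at every vertex.

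Put $K=(\log\Delta)^{10}$ and $p=K/\Delta$. \emph{Select} each usable edge independently with probability $p$. If a selected edge $f$ is crowded at $w$, choose its \emph{assistant} $z$ uniformly and independently from the candidates of $(w,f)$ in $Z$, and put
\[
M^f(z)=M(z)-a(w,z)+\varphi(wz).
\]
The \emph{span} of $f$ consists of its ends and its assistant, if any. To \emph{apply} $f$ is to give it the colour $0$ and, if it is crowded at $w$ with assistant $z$, to give $wz$ the colour $a(w,z)$.

The missing sets that can result are called \emph{outcomes}. Let $f$ be a selected edge with an end $w\in V_h$.
\begin{itemize}
\item If $f$ is not crowded at $w$, then $M(w)+\varphi(f)$ is a \emph{plain} outcome at $w$, given by $f$.
\item If $f$ is crowded at $w$, with assistant $z$, then $M(w)+\varphi(f)-a(w,z)+\varphi(wz)$ is a \emph{special} outcome at $w$, given by $f$.
\item If $f$ is not crowded at $w$, and $w$ is the assistant of a selected edge $g$ disjoint from $f$, then $M^g(w)+\varphi(f)$ is a \emph{special} outcome at $w$, given by $f$ and $g$.
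\end{itemize}
A selected edge $f$ is \emph{spoiled} if one of the following holds. In these rules, all other edges mentioned, including those giving an outcome at $u$, must be selected and disjoint from $f$.
\begin{enumerate}[(S1)]
\item The plain outcome given by $f$ at an end $w$ equals a plain outcome at a neighbour $u$ of $w$, and $\varphi(wu)$ is either popular at $w$ or not popular at $u$.
\item A special outcome at an end $w$ of $f$, given by $f$ and possibly one other edge, equals an outcome at a neighbour $u$ of $w$, or equals the outcome given by $f$ alone at its other end.
\item An end $w$ of $f$ is the assistant of some edge, and either $f$ is crowded at $w$ or the other end of $f$ is also the assistant of some edge.
\item The assistant of $f$ lies in the span of an edge whose own assistant lies in the span of $f$.
\end{enumerate}
Let $F$ be the spanning subgraph formed by the selected edges that are not spoiled.

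\medskip
\noindent\emph{Claim 1:} If $N$ is a matching in $F$ covering $W'$, then applying all edges of $N$ gives a proper total colouring with no conflict in $G[V_h]$.

\medskip
\noindent\emph{Proof of Claim:} By (S4), the edges of $N$ have distinct assistants. By (S3), the edge of $N$ covering an assistant is not crowded at that vertex. So the recoloured edges of the form $wz$ are pairwise disjoint, and they are not in $N$. The colour $a(w,z)$ is missing at $z$, and is missing at $w$ once the edge of $N$ at $w$ has colour $0$. The new colouring is therefore proper.

All assistants lie in $W'$. Hence uncovered vertices of $V_h$ keep their colour sets, which do not contain $0$. No two of them are in conflict, since $W\subseteq W'$. The new missing set of a covered vertex of $V_h$ is an outcome given by edges of $N$. Suppose that adjacent vertices $w,u\in V_h$, covered by $f,e\in N$ respectively, have the same outcome.

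First let $e=f$. The outcomes are not both plain, as $f$ is usable. By (S3), at least one is given by $f$ alone, and then (S2) spoils $f$.

Now let $e\neq f$. If both outcomes are plain, then (S1) spoils $e$ or $f$. So assume that the outcome at $w$ is special. Then (S2) spoils $f$ unless $u$ is the assistant of $f$. In that case the outcome at $u$ is special, and (S2) spoils $e$ unless $w$ is the assistant of $e$. But then (S4) spoils $f$. This proves the claim.

\medskip
\noindent\emph{Claim 2:} For each $v\in V_h$, almost certainly at most $\eps K/100$ selected edges at $v$ are spoiled.

\medskip
\noindent\emph{Proof of Claim:} Three groups of estimates are needed. Each is almost certain by Lemma \ref{L:conc}(a).

\smallskip
(i) A given vertex $x$ is a candidate for at most $\Delta$ pairs $(w,f)$, so the expected number of selected edges with assistant $x$ is $\tO(1/T)$. Hence, almost certainly, $x$ is an end of at most $2K$ selected edges and the assistant of at most $K$, and only $\tO(H)$ selected edges are crowded at a vertex of $N(x)$ or have their assistant in $N(x)$. When these bounds hold at $x$ and its neighbours, there are $\tO(H)$ special outcomes at neighbours of $x$.

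\smallskip
(ii) Let $w\in V_h$, and let $\mathcal F$ be a family of one of two types.
\begin{itemize}
\item The sets $M'+y$ with $y\notin M'$, where $M'$ is $M(w)$ or one of the at most $\Delta$ possible sets $M^g(w)$.
\item The sets $L-a(w,z)+\varphi(wz)$, where $f$ is a fixed edge crowded at $w$, $L=M(w)+\varphi(f)$, and $z$ runs over the candidates of $(w,f)$ in $Z$. These sets are distinct.
\end{itemize}
Each member of $\mathcal F$ is written as $B+y$ with $B$ not heavy at $w$. At most $T$ neighbours $u$ of $w$ have $M(u)=B$. For any other neighbour of the same degree as $w$ with $M(u)\subseteq B+y$, the colour $y$ is the only element of $M(u)\setminus M'$, or of $M(u)\setminus L$, so $u$ determines the member.

Thus at most $T|\mathcal F|+\Delta$ pairs $(u,e)$ with $u\in N(w)\cap e$ satisfy $M(u)+\varphi(e)\in\mathcal F$. Each edge occurs in at most two pairs. Almost certainly, then, $\tO(T|\mathcal F|/\Delta+1)$ members of $\mathcal F$ are plain outcomes at neighbours of $w$. Together with (i), the number of members that are outcomes of any kind at neighbours of $w$ is $\tO(T)$ for the first type, and $\tO(T/\Delta)|\mathcal F|$ for the second.

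\smallskip
(iii) For an edge $e$, let $c(e)$ count the pairs $(w,u)$ such that
\begin{itemize}
\item $w\in N(v)\cap V_h$ and $u\in N(w)\cap e$,
\item $vw$ is not crowded at $w$ and $e$ is not crowded at $u$,
\item $M(w)+\varphi(vw)=M(u)+\varphi(e)$, and
\item $\varphi(wu)$ is popular at $w$ or not popular at $u$.
\end{itemize}
For fixed $w$, the vertex $u$ is a rival of $(w,vw)$ and determines $e$. At most $T$ rivals have the same missing set as $w$, and at most $T$ are candidates. By ($*$), for any other $u$ that is counted, $\varphi(wu)$ is popular at $w$. Hence $\sum_ec(e)\leq3T\Delta$.

Now fix $e$ and $u\in e$. If $|M(u)|\leq2H$, there are at most $2H+1$ choices of $w$, because $\varphi(vw)\in M(u)+\varphi(e)$. Otherwise there are at most $2T$, because $w$ is a rival of $(u,e)$ and ($*$) applies. So $c(e)\leq4T$ for all $e$. Almost certainly, the sum of $c(e)$ over the selected edges is at most $8KT$.

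\smallskip
Expose the choices for all edges not containing $v$. Ignoring the edges at $v$ only decreases the counts above. So it may be assumed that the exposed edges satisfy (iii), and satisfy (i) and (ii) at all vertices within distance two of $v$. Whether an edge $f=vw$ is spoiled now depends only on the choice made for $f$. Let $\pi_f$ be the probability that $f$ is spoiled, given that it is selected.

For $\tO(H)$ edges $f$, either $f$ is crowded at $v$ or $w$ is the assistant of an exposed edge. For these use $\pi_f\leq1$. For the other edges (S3) cannot apply, and the remaining rules contribute to $\sum_f\pi_f$ as follows.
\begin{itemize}
\item Rule (S1) contributes $\tO(T)$ at the end $v$, by (ii), and $\tO(T)$ at the end $w$, by (iii).
\item Rule (S2) can apply at $w$ only if $f$ is crowded at $w$. By (ii) it then has probability $\tO(T/\Delta)$, as at most one choice of assistant makes the outcomes given by $f$ at its two ends equal.
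\item Rule (S2) can apply at $v$ only through one of the at most $K$ exposed edges $g$ with assistant $v$. Fix $g$. By (ii), the set $M^g(v)+\varphi(f)$ is an exposed outcome at a neighbour of $v$ for $\tO(T)$ edges $f$. It equals the plain outcome of $f$ at $w$ only if $M(w)=M^g(v)$, which holds for at most $T$ edges. If $f$ is crowded at $w$, it equals the special outcome there with probability $\tO(1/T)$.
\item Rule (S4) requires the assistant of $f$ to be the assistant of an exposed edge, or an end of an exposed edge with assistant $v$ or $w$. By (i), this has probability $\tO(H/T)$.
\end{itemize}
Altogether $\sum_f\pi_f=\tO(T)$. The number of spoiled selected edges at $v$ is thus a sum of independent indicators with mean $\tO(pT)=o(1)$. The claim follows from Lemma \ref{L:conc}(a).

\medskip
Since $\eps^2K=(\log\Delta)^4$, Lemma \ref{L:conc}(a) and Claim 2 show that, for each $v\in V_h$ and each vertex $w$, almost certainly
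\[
\deg_F(v)\geq\Big(1-\frac{\eps}{10}\Big)p\deg(v),\qquad
\sum_{v\in W':\,vw\in E(F)}\frac1{p\deg(v)}\leq1-\frac{7\eps}{10}.
\]
These events depend only on choices made within bounded distance. By the Local Lemma, $F$ can be chosen so that they all hold.

Let each $v\in W'$ pay $1/\deg_F(v)$ to each of its neighbours in $F$. Then every vertex receives at most $1-\eps/2$. Let $S\subseteq V$, and let $C$ be a component of $F-S$ contained in $W'$. If $|C|\geq2/\eps$, then $C$ pays at least $\eps|C|/2\geq1$ to $S$. If $|C|<2/\eps$, then any one vertex $v\in C$ pays at least $1-\eps/2$ to $S$, because $\deg_F(v)\geq K/3\geq4/\eps^2$. So there are at most $|S|$ such components. By Theorem \ref{T:tutte}, $F$ has a matching covering $W'$, and Claim 1 completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T:large}, \ref{T:all} and \ref{T:conj}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:large}]
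Put $k=\max\{\chi''(G),\Delta(G)+2\}$ and $\Delta=k-2$, so that $\Delta\geq\Delta(G)$. If $\Delta(G)$ is large enough, Proposition \ref{P:one} gives a proper total $(k+1)$-colouring with no conflict in $G[V_h]$. Proposition \ref{P:low} removes all other conflicts without altering the colour sets in $V_h$. The second inequality holds because $\chi''(G)\geq\Delta(G)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Put $\Delta=\Delta(G)$ and $k=\max\{\chi''(G),\Delta+5\}$, and apply Propositions \ref{P:two} and \ref{P:low} in turn. The second inequality follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conj}]
Substitute the bounds of Theorem \ref{T:CFS} into Theorems \ref{T:large} and \ref{T:all}.
\end{proof}

Section \ref{S:high} never changes the colour of a vertex and never uses the fact that adjacent vertices have different colours. It therefore also applies to an edge colouring from Vizing's theorem, with one further colour placed on every vertex. Hence a graph $G$ of minimum degree at least $\Delta(G)/2+1$ satisfies $\chi'_a(G)\leq\Delta(G)+6$, and satisfies the conjectured bound $\chi'_a(G)\leq\Delta(G)+2$ when $\Delta(G)$ is sufficiently large.

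No attempt has been made to estimate $\Delta_0$. Over all graphs, the best constant $C_0$ in the theorem of Coker and Johannson lies between $2$ and $6$, and whether it equals $2$ is left open.

\begin{thebibliography}{99}

\bibitem{BKLS} P. N. Balister, A. Kostochka, H. Li and R. H. Schelp, Balanced edge colorings, \emph{J. Combin. Theory Ser. B} 90 (2004), 3--20.

\bibitem{Ber} A. Bernshteyn, The Johansson--Molloy theorem for DP-coloring, \emph{Random Structures Algorithms} 54 (2019), 653--664.

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Total coloring of multigraphs, preprint (2026), arXiv:2612.22204.

\bibitem{CJ} T. Coker and K. Johannson, The adjacent vertex distinguishing total chromatic number, \emph{Discrete Math.} 312 (2012), 2741--2750; arXiv:1009.1785.

\bibitem{ES} P. Erd\H{o}s and J. Spencer, Lopsided Lov\'asz Local Lemma and Latin transversals, \emph{Discrete Appl. Math.} 30 (1991), 151--154.

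\bibitem{GHS} Y. Gao, W. He and S. Shan, A proof of the Burris--Schelp conjecture, preprint (2026), arXiv:2612.49696.

\bibitem{Hat} H. Hatami, $\Delta+300$ is a bound on the adjacent vertex distinguishing edge chromatic number, \emph{J. Combin. Theory Ser. B} 95 (2005), 246--256.

\bibitem{Hul} J. Hulgan, Concise proofs for adjacent vertex-distinguishing total colorings, \emph{Discrete Math.} 309 (2009), 2548--2550.

\bibitem{JL} G. Joret and W. Lochet, Progress on the adjacent vertex distinguishing edge coloring conjecture, \emph{SIAM J. Discrete Math.} 34 (2020), 2221--2238; arXiv:1804.06104.

\bibitem{LLLM} Y. Lu, J. Li, R. Luo and Z. Miao, Adjacent vertex distinguishing total coloring of graphs with maximum degree 4, \emph{Discrete Math.} 340 (2017), 119--123.

\bibitem{McD} C. McDiarmid, Concentration, in \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

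\bibitem{MR} M. Molloy and B. Reed, A bound on the total chromatic number, \emph{Combinatorica} 18 (1998), 241--280.

\bibitem{Tut} W. T. Tutte, The factorization of linear graphs, \emph{J. London Math. Soc.} 22 (1947), 107--111.

\bibitem{Vuc} B. Vu\v{c}kovi\'{c}, An improved upper bound on the adjacent vertex distinguishing total chromatic number of graphs, \emph{Discrete Math.} 341 (2018), 1472--1478.

\bibitem{ZC} Z. Zhang, X. Chen, J. Li, B. Yao, X. Lu and J. Wang, On adjacent-vertex-distinguishing total coloring of graphs, \emph{Sci. China Ser. A} 48 (2005), 289--299.

\bibitem{ZLW} Z. Zhang, L. Liu and J. Wang, Adjacent strong edge coloring of graphs, \emph{Appl. Math. Lett.} 15 (2002), 623--626.

\end{thebibliography}

\end{document}
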